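\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollaryD}{Corollary D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Knum}{\mathrm{K}_{\mathrm{num}}}
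\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sH}{\mathsf{H}}

\title{The full support property without mass-Hom bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng proved that a mass-Hom bound forces the support property for the whole numerical Grothendieck group. We extend his criterion to stability conditions glued along a Verdier quotient, asking for the bound only on the quotient. It follows that every stability condition on a category with a full exceptional collection, whatever its lattice, occurs inside a stability condition with full support on a smooth projective variety. As a consequence, the converse of Cheng's theorem, conjectured by Z.~Li, is false: a stability condition with full support on a smooth projective rational variety can have infinitely many rigid stable objects of the same class and phase.
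\end{abstract}

\maketitle

\section{Introduction}

In \cite[Theorem~A]{Che26}, Cheng proves that a numerical pre-stability condition with a mass-Hom bound on a projective scheme $X$ has \emph{full support}, that is, the support property for the lattice $\Knum(X)$. This applies to the stability conditions constructed in \cite{LLL+}. Mass-Hom bounds were introduced by Halpern-Leistner and Robotis \cite{HLR}, who derive from them the existence of proper moduli spaces and conjecture that they always hold on smooth and proper categories. Z.~Li \cite{Li26} refutes this on Mumford's ruled surface. His example does not have full support, and he conjectures that on smooth complex projective varieties the converse of Cheng's theorem holds \cite[Conjecture~1.2]{Li26}.

We extend Cheng's theorem and use the extension to disprove this conjecture. Our first result asks for the mass-Hom bound only modulo a subcategory $\cN$, which need not be admissible. The terminology is explained in Definition~\ref{def:main}.

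\begin{theoremA}[= Theorem~\ref{thm:glue}]
Let $X$ be a projective scheme over a field, and let $\cN\subset\Db(X)$ be generated by a rigid sequence. Let $\bar\sigma$ be a numerical pre-stability condition on $\Db(X)/\cN$ with a mass-Hom bound modulo $\cN$. Let $\sigma'$ be a stability condition on $\cN$ for the class map $\K_0(\cN)\to\Knum(X)$, with finitely built heart. Then, once the central charge of $\bar\sigma$ is multiplied by a large constant, $\sigma'$ and $\bar\sigma$ glue to a stability condition on $\Db(X)$ with full support.
\end{theoremA}

\noindent
The case $\cN=0$ is Cheng's theorem. In general no mass-Hom bound is imposed on $\sigma'$, and $\K_0(\cN)\to\Knum(X)$ may have a kernel. By prescribing this kernel, we can turn an arbitrary lattice into part of a full one.

\begin{theoremB}[= Theorem~\ref{thm:universal}]
Let $\cE$ be a proper dg enhanced triangulated category over $\mathbb C$ with a full exceptional collection, and let $\sigma$ be a stability condition on $\cE$ for any lattice $v\colon\K_0(\cE)\twoheadrightarrow\Lambda$. There are a smooth projective variety $X$, a stability condition $\tau$ on $\Db(X)$ with full support, an embedding $\Lambda\subset\K_0(X)$, and an exact functor $\Phi\colon\cE\to\Db(X)$ with $[\Phi E]=v(E)$. The functor is fully faithful on the heart of $\sigma$, and it preserves stability, phases and central charges.
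\end{theoremB}

We apply this to an analogue of Li's example on a rational surface.

\begin{theoremC}[= Theorem~\ref{thm:counter}]
There are an iterated projective bundle $X$ over $\mathbb C$, a stability condition $\tau$ on $\Db(X)$ with full support, and pairwise non-isomorphic $\tau$-stable objects $E_t$, $t\in\mathbb Z$, of the same phase and the same class in $\K_0(X)$, such that
\[
\operatorname{Ext}^1(E_t,E_t)=0\qquad\text{and}\qquad\dim\Hom(A,E_t)\geq 2t^2-1
\]
for a fixed object $A$. In particular, $\tau$ has no mass-Hom bound.
\end{theoremC}

\noindent
Thus \cite[Conjecture~1.2]{Li26} fails, already for the trivial Brauer class. Moreover, full support does not even imply that the stable objects of a given class and phase form a bounded family. Neither a deformation of $\tau$ nor a condition on the birational type avoids the problem.

\begin{corollaryD}[= Corollary~\ref{cor:birational}]
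Every smooth complex projective variety of sufficiently large dimension has a smooth blow-up whose full numerical stability manifold has a connected component on which both the mass-Hom bound and boundedness of semistable objects fail everywhere.
\end{corollaryD}

The earlier work closest to the gluing in Theorem~A is that of Broomhead--Pauksztello--Ploog--Woolf \cite{BPPW}, who deform lax stability conditions with massless subcategory $\cN$; see also \cite{HLR,Cho26}. Their deformation theorem starts from a slicing of the whole category with a support property, whereas here both have to be produced. We do so by combining Cheng's estimate with the gluing of t-structures of \cite{BBD} and a correction step modelled on \cite[\S7]{Bri07}. The proof of Theorem~B uses a higher analogue of the Auslander order of a nodal curve \cite{BD11} and Orlov's geometric realization of exceptional collections \cite{Orl16}. Related categories were used for counterexamples on semiorthogonal decompositions in \cite{HW25}.

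\section{Mass-Hom bounds modulo a subcategory}\label{sec:glue}

In this section $X$ is a projective scheme over a field $k$. We write $\Hom^s(E,F)=\Hom(E,F[s])$. The group $\Knum(X)$ is the quotient of $\K_0(\Db(X))$ by the right kernel of the Euler pairing with perfect complexes. It is free of finite rank \cite[Lemma~12.7]{BLM+}, and we fix a norm on $\Knum(X)_{\mathbb R}$.

A pre-stability condition $\sigma=(Z,\cP)$ is a \emph{stability condition} for a class map $v$ to a lattice if $Z$ factors through $v$ and $\|v(E)\|\leq C|Z(E)|$ for all semistable $E$. Its \emph{heart} is $\cP(0,1]$. The \emph{mass} $m_\sigma(E)$ is the sum of $|Z|$ over the Harder--Narasimhan (HN) factors of $E$. On $\Db(X)$, a \emph{mass-Hom bound} means that $\dim\Hom(A,E)\leq C_A\,m_\sigma(E)$ for every perfect $A$ and all $E$.

We use freely that the mass of a stability condition is subadditive on triangles \cite[Proposition~3.3]{Ike21}, and that complex numbers $z_j$ in a sector of angle $\theta<\pi$ satisfy
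\begin{equation}\label{eq:sector}
\cos(\theta/2)\sum|z_j|\leq\Bigl|\sum z_j\Bigr|.
\end{equation}

\begin{definition}\label{def:main}
\leavevmode
\begin{enumerate}
\item A \emph{rigid sequence} consists of nonzero objects $G_1,\dots,G_n\in\Db(X)$, $n\geq0$, supported in the smooth locus, with $\Hom^*(G_j,G_i)=0$ for $j>i$ and $\Hom^{\leq1}(G_i,G_i)=k\cdot\mathrm{id}$.
\item A heart in a triangulated category $\cN$ is \emph{finitely built} if it lies in the extension closure of finitely many objects of $\cN$.
\item A family of objects $E_\alpha\in\Db(X)$ is \emph{linearly bounded} with weights $w_\alpha\geq0$ if for every perfect $A$ there is $C_A$ such that $\Hom^s(A,E_\alpha)$ has dimension at most $C_Aw_\alpha$ for all $s$, and vanishes for $|s|>C_A$.
\item Let $q\colon\Db(X)\to\Db(X)/\cN$ be a Verdier quotient. A pre-stability condition $\bar\sigma=(\bar Z,\bar\cP)$ on the quotient is \emph{numerical} if $\bar Z\circ q$ factors through $\Knum(X)$. It has a \emph{mass-Hom bound modulo $\cN$} if the objects $F$ of its heart have lifts $\tilde F\in\Db(X)$ which are linearly bounded with weights $m_{\bar\sigma}(F)$.
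\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:glue}
Let $\cN\subset\Db(X)$ be the triangulated subcategory generated by a rigid sequence. Let $\bar\sigma=(\bar Z,\bar\cP)$ be a numerical pre-stability condition on $\Db(X)/\cN$ with a mass-Hom bound modulo $\cN$. Let $W\colon\Knum(X)\to\mathbb C$ be a homomorphism, and let $\sigma'=(W,\cP')$ be a stability condition on $\cN$ for the class map $\K_0(\cN)\to\Knum(X)$, with finitely built heart.

For $\lambda\gg0$ there is a stability condition $\tau=(Z,\cP)$ on $\Db(X)$ with full support and $Z=W+\lambda\bar Z\circ q$, such that:
\begin{enumerate}
\item every $\sigma'$-(semi)stable object is $\tau$-(semi)stable of the same phase;
\item $q\cP(\phi)\subset\bar\cP(\phi-\frac16,\phi+\frac16)$ for all $\phi$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\cN=0$ and $W=0$. A mass-Hom bound gives a mass-Hom bound modulo $0$, because the vanishing for large $|s|$ follows by comparing phases and using the duality $\Hom(A,F)^\vee\simeq\Hom(F,A\otimes\omega_X^\bullet)$. By (2) and \cite[Lemma~6.4]{Bri07} we have $\cP=\bar\cP$. So we recover \cite[Theorem~A]{Che26}.
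\end{remark}

The idea is to glue the t-structures of $\sigma'$ and $\bar\sigma$, to show that $Z$ is nearly compatible with the result, and then to correct the error. We keep the hypotheses of the theorem, and set
\[
\eps=\tfrac1{20},\qquad \bar m=m_{\bar\sigma},\qquad m'=m_{\sigma'},\qquad \cN_I=\cP'(I)\ \text{ for an interval }I.
\]
The category $\cN$ has a bounded t-structure, so it is idempotent complete \cite{LC07} and hence is the kernel of $q$. Orthogonals in this section refer to $\Hom^0$.

Linearly bounded families are closed under cones. As in \cite{Che26}, finitely many functionals $\chi(A,-)$ span the dual of $\Knum(X)_{\mathbb R}$, so a linearly bounded family satisfies
\begin{equation}\label{eq:cheng}
\|[E_\alpha]\|=O(w_\alpha).
\end{equation}
Each member $G_i$ of the rigid sequence is perfect, and is of the form $A\otimes\omega_X^\bullet$ with $A$ perfect. So the bounds of Definition~\ref{def:main}(3) hold for both $\Hom^s(G_i,E_\alpha)$ and $\Hom^s(E_\alpha,G_i)$.

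\begin{lemma}\label{lem:approx}
Let $(E_\alpha)$ be linearly bounded with weights $w_\alpha$, and let $t>0$. There are morphisms $E_\alpha^-\to E_\alpha\to E_\alpha^+$ whose cones lie in $\cN$ and have mass $O(w_\alpha)$, such that $E_\alpha^-\in{}^\perp\cN_{\leq t}$, $E_\alpha^+\in\cN_{>-t}^\perp$, and $(E^\pm_\alpha)$ are linearly bounded with the same weights.
\end{lemma}

\begin{proof}
Put $G=\bigoplus G_i$. After shifting the $G_i$, we may assume that $\Hom^{\leq1}(G,G)$ is spanned by their identities. Choose $s$ with $\Hom(G[s'],E_\alpha)=0$ for all $s'>s$ and all $\alpha$. Replace $E_\alpha$ by the cone of the evaluation map
\[
\bigoplus_i\Hom(G_i[s],E_\alpha)\otimes G_i[s]\longrightarrow E_\alpha.
\]
By the long exact sequence, the vanishing now holds for all $s'\geq s$. The source has $O(w_\alpha)$ summands $G_i[s]$, so it has mass $O(w_\alpha)$ and the new family is linearly bounded. As the heart of $\sigma'$ is finitely built, $\cN_{>-t}$ lies in the extension closure of the $G_i[s']$ with $s'\geq s_0$, for some $s_0$. A number of steps independent of $\alpha$ therefore produces $E^+_\alpha$. The construction of $E^-_\alpha$ is dual.
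\end{proof}

\begin{lemma}\label{lem:lift}
If $E\in{}^\perp\cN_{\leq t}$ and $E'\in\cN_{>t}^\perp$, then $\Hom(E,E')\to\Hom(qE,qE')$ is injective. It is bijective if moreover $E\in{}^\perp\cN_{\leq t+1}$.
\end{lemma}

\begin{proof}
A morphism killed by $q$ factors through some $N\in\cN$, hence through the truncation $N_{>t}$, hence is zero.

For surjectivity, represent a morphism by a roof $E\xrightarrow{f}E''\leftarrow E'$ whose second arrow has cone $N\in\cN$. The composite $E\to N$ factors through $N_{>t+1}$. Since $\Hom(N_{>t+1},E'[1])=0$, the map $N_{>t+1}\to N$ lifts to $E''$. Subtracting $E\to N_{>t+1}\to E''$ from $f$ does not change $qf$, and the difference factors through $E'$.
\end{proof}

\begin{lemma}\label{lem:tstr}
For every $t\in\mathbb R$, the following subcategories form a bounded t-structure on $\Db(X)$:
\[
\cD_{>t}=\{E\in{}^\perp\cN_{\leq t}: qE\in\bar\cP(>t)\},\qquad
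\cD_{\leq t}=\{E\in\cN_{>t}^\perp: qE\in\bar\cP(\leq t)\}.
\]
\end{lemma}

\begin{proof}
Both are closed under extensions, $\cD_{>t}[1]=\cD_{>t+1}\subset\cD_{>t}$, and $\Hom(\cD_{>t},\cD_{\leq t})=0$ by Lemma~\ref{lem:lift}.

Every object $E$ receives a map from an object of $\cN_{>t}$ with cone in $\cN_{>t}^\perp$. Indeed, Lemma~\ref{lem:approx} gives $N\to E$ with $N\in\cN$ and cone in $\cN_{>t}^\perp$, and we replace $N$ by $N_{>t}$. Dually, $E$ maps to an object of $\cN_{\leq t}$ with fibre in ${}^\perp\cN_{\leq t}$.

Now lift $(qE)_{>t}\to qE$ to a morphism $E_1\to E$. By the second statement we may assume $E_1\in\cD_{>t}$. Let $E_2$ be the cone. By the first statement there is $N\to E_2$ with $N\in\cN_{>t}$ and cone $E_3\in\cD_{\leq t}$. The fibre of $E\to E_3$ is an extension of $N$ by $E_1$, so it lies in $\cD_{>t}$.

Boundedness holds because the heart of $\sigma'$ is finitely built and $\Hom^*(G_i,E)$, $\Hom^*(E,G_i)$ are finite-dimensional.
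\end{proof}

Write $\cD_{(a,b]}=\cD_{>a}\cap\cD_{\leq b}$, and denote the truncations by $E_{>t}$ and $E_{\leq t}$. Note that $\cD_{(a,b]}\cap\cN=\cN_{(a,b]}$. The next lemma is the main estimate.

\begin{lemma}\label{lem:key}
There is $C>0$ such that for every $E\in\cD_{(a,b]}$ with $0<b-a\leq1$ there is $N\in\cN_{(a,b+\eps/2]}$ with $\|[E]-[N]\|\leq C\,\bar m(qE)$.
\end{lemma}

\begin{proof}
After a shift, $(a,b]\subset(0,2]$. An object $F\in\bar\cP(0,2]$ is the fibre of a map $F_0\to F_1[2]$, with $F_0,F_1$ in the heart and $\bar m(F)=\bar m(F_0)+\bar m(F_1)$. By Lemma~\ref{lem:approx} with $t=3$ and Lemma~\ref{lem:lift}, this map lifts to $(\tilde F_0)^-\to(\tilde F_1[2])^+$. Taking fibres, we get lifts $\tilde F$ of all $F\in\bar\cP(0,2]$, linearly bounded with weights $\bar m(F)$. Apply Lemma~\ref{lem:approx} again with $t=3$, and let $T\in\cN$ be the cone of $\tilde F^-\to\tilde F^+$. Using \eqref{eq:cheng}, we have
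\begin{equation}\label{eq:small}
m'(T)=O(\bar m(F)),\qquad\|[\tilde F^-]\|=O(\bar m(F)).
\end{equation}

Take $F=qE$. By Lemma~\ref{lem:lift}, the map $\tilde F^-\to\tilde F^+$ factors as $\tilde F^-\to E\to\tilde F^+$, with both arrows lifting the identity of $F$. Let $A$ and $B[1]$ be their cones. Then $A,B\in\cN$, and there is a triangle $B\to A\to T$. Since $E$ and $\tilde F^-[1]$ lie in ${}^\perp\cN_{\leq a}$, we have $A\in\cN_{>a}$. Similarly $B\in\cN_{\leq b}$.

Consider cohomology for the heart $\cN_{(b,b+1]}$. The map $H^j(A)\to H^j(T)$ is an isomorphism for $j<0$ and is injective for $j=0$. Put $c=b+\eps/2$. Then $A_{>b+1}\simeq T_{>b+1}$, and $A_{(c,b+1]}$ is a subobject of $T_{(c,b+1]}$ with quotient in $\cN_{(c,b+1]}$. By \eqref{eq:sector},
\[
m'(A_{>c})\leq m'(T)/\sin(\pi\eps/4).
\]
Set $N=A_{\leq c}$, so that $[E]-[N]=[\tilde F^-]+[A_{>c}]$. The claim follows from \eqref{eq:small} and the support property of $\sigma'$.
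\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glue}]
\emph{Step 1: approximate compatibility.} We claim that for $\lambda\gg0$ there is $C>0$ such that every nonzero $E\in\cD_{(a,b]}$ with $b-a\leq\frac34$ satisfies
\begin{equation}\label{eq:almost}
Z(E)\in\mathbb R_{>0}\,e^{\sqrt{-1}\pi\psi}\ \text{ for some }\psi\in(a-\eps,b+\eps),\qquad\|[E]\|\leq C|Z(E)|.
\end{equation}
For $E\in\cN$ this follows from \eqref{eq:sector}. Otherwise take $N$ from Lemma~\ref{lem:key}, and write
\[
Z(E)=W(N)+z,\qquad z=\lambda\bar Z(qE)+W([E]-[N]).
\]
We have $|\bar Z(qE)|\geq\cos(3\pi/8)\,\bar m(qE)$, while $W([E]-[N])=O(\bar m(qE))$. So for $\lambda$ large, independently of $E$, the number $z$ has phase in $(a-\eps,b+\eps)$ and $|z|\geq\bar m(qE)$. The HN factors of $N$ have phases in the same interval, whose length is at most $\frac{17}{20}$. By \eqref{eq:sector}, $m'(N)+\bar m(qE)=O(|Z(E)|)$, and \eqref{eq:almost} follows.

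From \eqref{eq:almost} and \eqref{eq:sector} we obtain:
\begin{itemize}
\item[(F)] For fixed $E$ and $b-a\leq\frac34$, the objects $A\in\cD_{(a,b]}$ admitting a map to $E$ with cone in $\cD_{(a,b]}$ have only finitely many classes in $\Knum(X)$.
\end{itemize}
We also recall that truncation at $t$ defines a torsion pair in any bounded heart contained in $\cD_{(t-1,t+1]}$; see \cite[Lemma~1.1.2]{Pol07}.

\emph{Step 2: the heart.} In $\cH=\cD_{(-1/2,1/2]}$, let $\cT$ consist of the objects all of whose nonzero quotients have $\Im Z>0$. Let $\cF$ consist of those all of whose subobjects have $\Im Z\leq0$. Clearly $\Hom(\cT,\cF)=0$.

Fix $E\in\cH$. For a subobject $A\subset E$, \eqref{eq:almost} gives $\Im Z(A_{>-\eps})\geq\Im Z(A)$, with equality only if $A=A_{>-\eps}$. Moreover $A_{>-\eps}\subset E_{>-\eps}$ has quotient in $\cD_{(-\eps,1/2]}$. By (F), $\Im Z$ attains a maximum on the subobjects of $E$, and the maximizers lie in $\cD_{(-\eps,1/2]}$ and have finitely many classes. A proper inclusion of maximizers changes $Z$ by a nonzero element of a fixed sector of angle less than $\pi$. So there is a minimal maximizer $A$, and then $A\in\cT$ and $E/A\in\cF$.

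Thus $(\cT,\cF)$ is a torsion pair. By \eqref{eq:almost}, $\cT\subset\cD_{(-\eps,1/2]}$ and $\cF\subset\cD_{(-1/2,\eps]}$, and nonzero objects of $\cF$ have phase in $(-\frac12-\eps,0]$. Hence $Z$ is a stability function on the tilted heart
\[
\cA=\langle\cF[1],\cT\rangle\subset\cD_{(-\eps,1+\eps]}.
\]

\emph{Step 3: HN filtrations.} Fix $E\in\cA$ and let $A$ range over its subobjects. By (F), applied to $E_{>1/2}$, the objects $A_{>1/2}$ have finitely many classes. If $A_{\leq1/2}\neq0$, then $Z(A_{\leq1/2})$ has phase in $(0,\frac12+\eps)$ and imaginary part at most $\Im Z(E)$, so its real part is bounded below. By \eqref{eq:almost}, for each $R$ the subobjects with $\Re Z(A)\leq R$ therefore have finitely many classes. So the convex hull of the $Z(A)$ is polyhedral on the left, and $E$ has an HN filtration by \cite[Proposition~3.3]{Bay19}. We obtain a pre-stability condition $\tau=(Z,\cP)$ with heart $\cA$.

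\emph{Step 4: support.} Let $t\in[\eps,1-\eps]$. Nonzero objects of $\cA\cap\cD_{>t}$ have phase $>t-\eps$, and nonzero objects of $\cA\cap\cD_{\leq t}$ have phase $<t+\eps$. This follows from \eqref{eq:almost}, after truncating at $\frac12$ if necessary. So a semistable object of phase $\phi\in(0,1]$ lies in $\cD_{\leq\phi+\eps}$ if $\phi\leq1-2\eps$, and in $\cD_{>\phi-\eps}$ if $\phi\geq2\eps$. Together with $\cA\subset\cD_{(-\eps,1+\eps]}$, this gives
\begin{equation}\label{eq:close}
\cP(\phi)\subset\cD_{(\phi-3\eps,\phi+3\eps]}\qquad\text{for all }\phi.
\end{equation}
This proves (2), and full support follows from \eqref{eq:almost}.

\emph{Step 5: restriction to $\cN$.} Let $0\neq N\in\cP'(\phi)$. Its first $\tau$-HN factor maps nontrivially to it, and it maps nontrivially to the last one. By \eqref{eq:close}, all factors have phase within $3\eps$ of $\phi$, and so lie in the heart $\cD_{(\phi-1/2,\phi+1/2]}$. The functor $q$ is exact on this heart and kills $N$, so all factors lie in $\cN_{(\phi-1/2,\phi+1/2]}$. As $Z=W$ on $\cN$ and $N$ is $\sigma'$-semistable, the first factor has phase at most $\phi$ and the last at least $\phi$. Hence $N\in\cP(\phi)$. In the same way, every short exact sequence in $\cP(\phi)$ with middle term $N$ lies in $\cP'(\phi)$. This proves (1).
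\end{proof}

\section{From an arbitrary lattice to the full lattice}\label{sec:universal}

From now on we work over $\mathbb C$. An \emph{exceptional category} is a dg enhanced triangulated category with finite-dimensional $\Hom^*$ and a full exceptional collection. In a semiorthogonal decomposition $\langle\cD_1,\cD_2\rangle$ we have $\Hom(\cD_2,\cD_1)=0$. An \emph{iterated projective bundle} is a variety $X$ obtained from a point by repeatedly projectivizing vector bundles. For such $X$, the category $\Db(X)$ is exceptional and $\K_0(X)=\Knum(X)$.

\begin{theorem}\label{thm:universal}
Let $\cE\neq0$ be an exceptional category, let $\sigma$ be a stability condition on $\cE$ for a class map $v\colon\K_0(\cE)\twoheadrightarrow\Lambda$, and let $r\geq1$. There are an iterated projective bundle $X$, a stability condition $\tau$ on $\Db(X)$ with full support, a split injection $\iota\colon\Lambda\to\K_0(X)$ and an exact functor $\Phi\colon\cE\to\Db(X)$ such that:
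\begin{enumerate}
\item $[\Phi E]=\iota v(E)$ and $Z_\tau(\Phi E)=Z_\sigma(E)$ for all $E\in\cE$;
\item $\Phi$ sends $\sigma$-(semi)stable objects to $\tau$-(semi)stable objects of the same phase;
\item $\Phi$ is bijective on $\Hom^s(E,F)$ for $s\leq r$ and $E,F$ in the heart of $\sigma$.
\end{enumerate}
\end{theorem}

The idea is to enlarge $\cE$ so that $\ker v$ is cut out by equating the classes of certain exceptional objects. We then identify these objects with spherical objects of large dimension which do have equal classes.

We begin with two standard facts. First, a full exceptional collection $(E_i)$ has a dual collection $(E_i^\vee)$, with $\Hom^*(E_i^\vee,E_j)=\mathbb C^{\delta_{ij}}$, and
\begin{equation}\label{eq:dual}
\text{every object $E$ is an iterated extension of the objects }\Hom^*(E_i^\vee,E)\otimes E_i.
\end{equation}
For $E$ in a bounded heart, Serre duality confines $\Hom^*(E_i^\vee,E)$ to a fixed range of degrees. So every bounded heart in an exceptional category is finitely built. The second fact is the following.

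\begin{lemma}\label{lem:hearts}
\leavevmode
\begin{enumerate}
\item If an exact functor $\Phi$ is bijective on $\Hom^{\leq1}$ between objects of a bounded heart $\cA$, then $\Phi\cA\simeq\cA$ is a bounded heart in the triangulated subcategory it generates.
\item If $\cA_i\subset\cD_i$ are bounded hearts and $\Hom^{\leq1}(\cA_1,\cA_2)=0$, then $\cA_1\times\cA_2$ is a bounded heart in $\langle\cD_1,\cD_2\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the proposed heart $\cH$ is closed under extensions and has no negative $\Hom$ groups, and cones of its morphisms lie in $\cH[1]*\cH$. Hence $\cH*\cH[s]\subset\cH[s]*\cH$ for $s\geq1$. So any iterated extension of shifts of objects of $\cH$ can be reordered to have decreasing shifts, and \cite[Lemma~3.2]{Bri07} applies.
\end{proof}

Suppose in (2) that all $\Hom^*$ are finite-dimensional, that one component has a stability condition with finitely built heart, and that the other is generated by an exceptional object $U$. Then the vanishing holds after a suitable shift of $U$, of either parity. So the stability condition extends, with any prescribed nonzero value of the central charge on $U$, and its heart is multiplied by a copy of the category of finite-dimensional vector spaces. We call this \emph{adjoining} $U$.

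The next proposition supplies the spherical objects. For $d=2$, the category in its proof is that of modules over the Auslander order \cite{BD11} of two lines meeting in $n$ nodes.

\begin{proposition}\label{prop:base}
For $n\geq1$ and $d\geq2$ there is an exceptional category $\cB$ with objects $K_i,S_i$, $1\leq i\leq n$, having the following properties.
\begin{enumerate}
\item Objects with different indices are orthogonal, $S_i$ is exceptional, $\Hom^*(S_i,K_i)=0$, and $\Hom^*(K_i,K_i)=\mathbb C\oplus\mathbb C[1-2d]$.
\item All $K_i$ have the same class $\kappa\in\K_0(\cB)$, and $\kappa,[S_1],\dots,[S_n]$ are linearly independent.
\item The quotient of $\cB$ by all the $K_i$ and $S_i$ has a pre-stability condition $\bar\sigma$ such that every $F$ in its heart lifts to an iterated extension of $O(m_{\bar\sigma}(F))$ objects from a fixed finite subset of $\cB$.
\end{enumerate}
\end{proposition}

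\begin{proof}
Let $D=x_1+\dots+x_n$ be a reduced divisor on $\PP^1$ with equation $f\in H^0(\cO(D))$. Let $\cM$ be the abelian category of tuples $M=(M^0,\dots,M^d)$ of coherent sheaves on $\PP^1$ with maps
\[
\partial\colon M^j\to M^{j+1},\qquad h\colon M^j\to M^{j-1}(D),\qquad\partial^2=0,\quad h^2=0,\quad\partial h+h\partial=f,
\]
where $M^j=0$ for $j\notin[0,d]$. Equivalently, $\cM$ is the category of coherent modules over a certain coherent $\cO_{\PP^1}$-algebra. Put $\cB=\Db(\cM)$, and let $S_i^j$ be $\cO_{x_i}$ placed in position $j$.

For a coherent sheaf $V$ and $j<d$, let $\Delta_jV$ have $V$ in positions $j$ and $j+1$, with $\partial=1$ and $h=f$. Let $\Delta_dV$ be $V|_D$ in position $d$. The functor $M\mapsto M^j$ has an exact left adjoint $\Pi_j$. Namely, $\Pi_0=\Delta_0$, and $\Pi_dV$ has $V(-D),V$ in positions $d-1,d$, with $\partial=f$ and $h=1$. For $0<j<d$, the object $\Pi_jV$ has $V(-D)$, $V\oplus V(-D)$, $V$ in positions $j-1,j,j+1$, with
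\[
\partial w=(0,w),\qquad\partial(u,w)=u,\qquad h(u,w)=u+fw,\qquad hu=(fu,-u).
\]
Thus $\Hom^*(\Pi_jV,M)=\Hom^*(V,M^j)$. For $V$ locally free and $1\leq j\leq d$ there are exact sequences
\begin{equation}\label{eq:res}
0\to\Delta_{j-1}(V(-D))\to\Pi_jV\to\Delta_jV\to0.
\end{equation}

Suppose that $M^l=0$ for all $l<j$. By induction, \eqref{eq:res} gives $\Hom^*(\Delta_lV,M)=0$ for $l<j$, and $\Hom^*(\Delta_jV,M)=\Hom^*(V,M^j)$. If $j<d$, the natural map $\Delta_jM^j\to M$ has kernel and cokernel vanishing in positions $\leq j$. If $j=d$, then $M$ is a sum of objects $S_i^d$. Since $\Delta_d\cO=\bigoplus S_i^d$, the $S_i^d$ are orthogonal exceptional objects, and
\[
\cB=\langle S_1^d,\dots,S_n^d,\ \Delta_{d-1}\Db(\PP^1),\dots,\Delta_0\Db(\PP^1)\rangle,
\]
with each $\Delta_j$, $j<d$, fully faithful. All $\Hom^*$ are finite-dimensional by \eqref{eq:res}, so $\cB$ is exceptional.

Objects with disjoint supports are orthogonal, and \eqref{eq:res} gives $\Hom^*(S_i^d,S_i^0)=\mathbb C[-d]$. The autoequivalence $(M^j)\mapsto(M^{d-j}(jD))$, which interchanges $\partial$ and $h$, shows that $S_i^0$ is exceptional and $\Hom^*(S_i^0,S_i^d)=\mathbb C[-d]$. Put $S_i=S_i^d$, and let $K_i$ be the cone of a nonzero map $S_i^d[-d]\to S_i^0$. Then (1) follows from the long exact sequences.

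For $j<d$, the class $p_j=[\Delta_j\cO_{x_i}]=[S_i^j]+[S_i^{j+1}]$ does not depend on $i$. Hence $[K_i]=\sum_{j<d}(-1)^jp_j$, and (2) follows from the decomposition of $\cB$.

For (3), consider the exact functor $V(M)=\bigoplus_{0<j<d}M^j$. Its kernel $\cS$ consists of the sums of the $S_i^0$ and $S_i^d$. By \cite[Theorem~3.2]{Miy91}, the quotient in (3) is $\Db(\cM/\cS)$. The category $\cM/\cS$ is noetherian, and
\[
\bar Z(M)=-\deg V(M)+\sqrt{-1}\rk V(M)
\]
is a stability function on it with discrete image. It therefore has HN filtrations and defines $\bar\sigma$.

We claim that, for each fixed $e\in\mathbb Z$,
\begin{equation}\label{eq:cohom}
\dim H^*(\PP^1,M^j(e))=O(m_{\bar\sigma}(M))
\end{equation}
for $0<j<d$. We may assume that $M$ is semistable, and the case of rank zero is clear. Let $V(M)$ have rank $\rho>0$ and slope $\mu$. A subsheaf $L\subset M^j$ generates a subobject of $M$ which is a quotient of $\Pi_jL$. This subobject has phase $1$ if $L\neq0$ is torsion, and slope at least $a-n$ if $L=\cO(a)$. By semistability, $V(M)=\bigoplus\cO(a_l)$ with all $a_l\leq\mu+n$. As $\sum a_l=\rho\mu$, we get $\sum|a_l|\leq\rho(|\mu|+2n)$, which proves the claim.

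We may replace $M^0$ and $M^d$ by the images of $h$ and $\partial$, and then divide them by the kernels of $\partial$ and $h$, without changing $M$ in $\cM/\cS$. Then $M^0$ is both a subsheaf of $M^1$ and a quotient of $M^1(-D)$. Likewise $M^d$ is both a subsheaf of $M^{d-1}(D)$ and a quotient of $M^{d-1}$. The inclusions bound $H^0$ and the surjections bound $H^1$, so for these lifts \eqref{eq:cohom} holds for all $j$. The objects $\Pi_j\cO$ and $\Pi_j\cO(1)$ generate $\cB$ as a thick subcategory. So for fixed $A\in\cB$, the space $\Hom^*(A,M)$ has dimension $O(m_{\bar\sigma}(M))$ and lies in a fixed range of degrees. Now (3) follows from \eqref{eq:dual}.
\end{proof}

Next we identify the $K_i$ with members of an exceptional collection.

\begin{lemma}\label{lem:amalgam}
Let $\cE'$ be an exceptional category with a bounded heart $\cA'$ and a full exceptional collection $(F_a)$, indexed by an ordered set partitioned into subsets $I\neq\emptyset$ and $J$. Assume that the $F_i$, $i\in I$, become pairwise orthogonal exceptional objects in $\cE'/\langle F_j:j\in J\rangle$. Let $r\geq1$, and let $\cB$ be as in Proposition~\ref{prop:base}, with $K_i,S_i$ indexed by $I$ and $d\gg0$. There are an exceptional category $\cC$ and exact functors $\Phi\colon\cE'\to\cC$ and $\Psi\colon\cB\to\cC$, with $\Phi F_i=\Psi K_i$ for $i\in I$, such that:
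\begin{enumerate}
\item $\Phi$ is bijective on $\Hom^{\leq r}$ between objects of $\cA'$;
\item the $\Phi F_a$, followed by the $\Psi S_i$, form a semiorthogonal sequence, whose members are exceptional except that $\Hom^*(\Phi F_i,\Phi F_i)=\mathbb C\oplus\mathbb C[1-2d]$ for $i\in I$;
\item $\Psi$ induces an equivalence $\cB\simeq\cC/\langle\Phi F_j:j\in J\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sA$ and $\sB$ be small pretriangulated dg categories enhancing $\cE'$ and $\cB$. Let $\sC=\sA*_I\sB$ be the dg category obtained from their disjoint union by identifying $F_i$ and $K_i$ to one object, denoted $i$, with no further relations. Let $\cC$ be the homotopy category of its pretriangulated hull, and let $\Phi,\Psi$ be the induced functors.

For $\sH\in\{\sA,\sB\}$ and $i,i'\in I$, put $\bar\sH(i,i')=\sH(i,i')$ if $i\neq i'$, and $\bar\sH(i,i)=\sH(i,i)/\mathbb C\cdot\mathrm{id}$. Morphisms in $\sC$ are linear combinations of words in morphisms of $\sA$ and $\sB$. Regard each of two objects $x,y$ as belonging to one of these categories, and filter $\sC(x,y)$ by word length. By the normal form for free products, the graded pieces are direct sums of the complexes
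\begin{equation}\label{eq:words}
\sH_p(i_p,y)\otimes\bar\sH_{p-1}(i_{p-1},i_p)\otimes\dots\otimes\bar\sH_1(i_1,i_2)\otimes\sH_0(x,i_1),\qquad i_1,\dots,i_p\in I.
\end{equation}
Here the $\sH_l$ alternate between $\sA$ and $\sB$, with $x\in\sH_0$ and $y\in\sH_p$. For $p=0$ the expression means $\sH_0(x,y)$.

The complex $\bar\sA(i,i')$ is acyclic unless $i<i'$. The complex $\bar\sB(i,i')$ is acyclic unless $i=i'$, and then its cohomology is $\mathbb C[1-2d]$. So only finitely many complexes \eqref{eq:words} have cohomology, and $\Hom^*$ is finite-dimensional in $\cC$.

(1) There is $c\geq0$, independent of $d$ and of $x,y\in\cA'$, such that $\sA(x,i)$, $\sA(i,y)$ and $\bar\sA(i,i')$ have cohomology in degrees $\geq-c$. A term \eqref{eq:words} with $m\geq1$ factors $\bar\sB$ has cohomology in degrees $\geq m(2d-1)-(m+1)c$. This exceeds $r$ as soon as $2d-1-2c>r$.

(2) For $x=F_a$ and $y=F_b$, a term with $p>0$ is acyclic unless $a\leq i_1=i_2<i_3=i_4<\dots\leq b$. This is impossible if $a>b$. If $a=b$, it forces $a\in I$ and $p=2$, and the term contributes $\mathbb C[1-2d]$. For $x=S_i$, every term with $p>0$ is acyclic, since $\sB(S_i,i_1)$ is.

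(3) By \cite[Theorem~3.4]{Dri04}, Verdier quotients by the $F_j$ are computed by freely adding a contracting homotopy to each $F_j$. Denoting this operation by $/J$, we have $\sC/J=(\sA/J)*_I\sB$. By assumption all the complexes $\overline{\sA/J}(i,i')$ are acyclic, so \eqref{eq:words} shows that the functor in (3) is fully faithful. It is essentially surjective, since $\Psi\cB$ and the $\Phi F_j$ generate $\cC$.

Finally, the $\Phi F_j$, $j\in J$, form an exceptional collection whose orthogonal is equivalent to $\cB$. Hence $\cC$ is exceptional.
\end{proof}

The last ingredient is Orlov's theorem \cite[Theorem~5.8]{Orl16}. We include a proof, following his method, because we need to control the complement.

\begin{lemma}\label{lem:orlov}
For every exceptional category $\cC$ there are an iterated projective bundle $X$ and exceptional objects $T_1,\dots,T_m$ with $\Db(X)=\langle\cC,T_1,\dots,T_m\rangle$.
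\end{lemma}

\begin{proof}
We use induction on the length of the collection, with dg enhanced embeddings, starting from $\cC=0$ and a point. Write $\cC=\langle\cC',E\rangle$ with $E$ exceptional, and let $X'$ be a solution for $\cC'$. The category $\cC$ is the gluing of $\cC'$ and $\langle E\rangle$ along the dg module $\RHom(-,E)$ on $\cC'$ \cite[\S3]{Orl16}. This module is represented by an object $M\in\cC'$. After shifting $E$, we may take $M$ to be a complex of vector bundles on $X'$ in degrees $[0,l]$.

If $l>0$, pull $M$ back to $X'\times\PP^1$ and add $M^l\boxtimes\cO(-1)^{\oplus2}$ in degree $l-1$, mapping onto $M^l\boxtimes\cO$. The result has direct image $M$, and is quasi-isomorphic to a complex of vector bundles in degrees $[0,l-1]$. Repeat this, and finally add $\cO(-1)^{\oplus2}$ from one more factor $\PP^1$. We get a vector bundle $V$ of rank at least two on $X''=X'\times(\PP^1)^{l+1}$ whose derived direct image on $X'$ is $M$.

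Let $\pi\colon X\to X''$ be the projective bundle with $\pi_*\cO_X(1)=V$. The pullback of $\cC'$ and the exceptional object $\cO_X(1)$ are semiorthogonal and glued along $M$, so they generate a copy of $\cC$. In
\[
\Db(X)=\langle\pi^*\Db(X''),\ \pi^*\Db(X'')\otimes\cO_X(1),\ \dots\rangle,
\]
the first component has a full exceptional collection containing that of $\cC'$, and the second has one containing $\cO_X(1)$. Choose any full exceptional collections in the other components, and mutate all the remaining members to the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
\emph{Step 1: encoding $v$.} Let $E_1,\dots,E_{n-1}$ be a full exceptional collection of $\cE$. As $Z_\sigma\neq0$, there is a basis $u_1,\dots,u_\rho$ of $\Lambda$ with all $Z_\sigma(u_l)\neq0$. Write $v=\sum v_lu_l$. Taking sums of shifts of the $E_i^\vee$, choose $R_0,\dots,R_\rho\in\cE$ with
\[
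\chi(R_0,E_i)=-1,\qquad\chi(R_l,E_i)=v_l(E_i)\quad(l\geq1).
\]
Glue to $\cE$ pairwise orthogonal exceptional objects $U_l$, with $\RHom(U_l,-)=\RHom(R_l,-)$ on $\cE$. This gives an exceptional category $\cE_1=\langle U_0,\dots,U_\rho,\cE\rangle$. Let $P_i$ be the left mutation of $E_i$ through all the $U_l$, and put $P_n=U_0$. Then $(P_1,\dots,P_n,U_1,\dots,U_\rho)$ is a full exceptional collection of $\cE_1$, and
\begin{equation}\label{eq:classes}
[E_i]=[P_i]-[P_n]+\sum_{l=1}^\rho v_l(E_i)[U_l].
\end{equation}

\emph{Step 2: doubling.} Let $P_i'$ be a second copy of $P_i$, and form the directed dg category on the sequence
\[
(F_a)=(P_1',P_1,\dots,P_n',P_n,U_1,\dots,U_\rho).
\]
That is, endomorphisms are scalars, there are no morphisms backwards, and the forward morphism complexes are those of $\cE_1$. Its triangulated hull $\cE'$ is an exceptional category, in which the unprimed members generate $\cE_1$. Let $I$ index $P_1,\dots,P_n$, and let $J$ index the other members.

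Let $C_i$ be the cone of the map $P_i'\to P_i$ given by the identity. Then $\Hom^*(P_i,C_i)=\mathbb C$, and $\Hom^*(F_a,C_i)=0$ for every other member $F_a$. In particular $C_i$ is right orthogonal to all $F_j$, $j\in J$, and is isomorphic to $P_i$ modulo these objects. So in the quotient by them, $\Hom^*(P_{i'},P_i)=\Hom^*_{\cE'}(P_{i'},C_i)$. Hence the hypothesis of Lemma~\ref{lem:amalgam} holds.

Mutating the $P_i'$ to the left gives $\cE'=\langle V_1,\dots,V_n,U_0,\dots,U_\rho,\cE\rangle$ with $V_i$ exceptional. Extend $Z_\sigma$ to $W'\colon\K_0(\cE')\to\mathbb C$ by
\[
W'(U_l)=Z_\sigma(u_l)\quad(l\geq1),\qquad W'(U_0)=W'(V_i)=\sqrt{-1}.
\]
By \eqref{eq:classes}, $W'(P_i)=\sqrt{-1}$ for all $i$. Adjoin the $U_l$ and $V_i$ to $\sigma$. We get a bounded heart $\cA'\subset\cE'$ with stability function $W'$. It is the product of the heart of $\sigma$ and a semisimple category with finitely many simple objects.

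\emph{Step 3: the variety.} Apply Lemma~\ref{lem:amalgam} to $\cE'$, $\cA'$ and $r$, and then Lemma~\ref{lem:orlov}, so that $\Db(X)=\langle\cC,T_1,\dots,T_m\rangle$. By Lemma~\ref{lem:amalgam}(3), $\Psi$ is injective on $\K_0$, and
\[
\K_0(X)=\Psi\K_0(\cB)\oplus\bigoplus_{j\in J}\mathbb Z[\Phi F_j]\oplus\bigoplus_{l=1}^m\mathbb Z[T_l].
\]
So $\iota(u_l)=[\Phi U_l]$ defines a split injection. All $\Phi P_i$ have class $\Psi\kappa$, so \eqref{eq:classes} gives $[\Phi E]=\iota v(E)$ for $E\in\cE$. By Proposition~\ref{prop:base}(2), there is $W\colon\K_0(X)\to\mathbb C$ with $W(\Phi F_j)=W'(F_j)$ for $j\in J$, and with value $\sqrt{-1}$ on $\Psi\kappa$, on the $\Psi S_i$ and on the $T_l$. Then $W\circ\Phi=W'$.

\emph{Step 4: gluing.} By Lemma~\ref{lem:amalgam}(2), the $\Phi F_a$, the $\Psi S_i$ and the $T_l$, in this order, form a rigid sequence. Let $\cN$ be the triangulated subcategory they generate. Transport $\cA'$ by Lemma~\ref{lem:hearts}(1), and adjoin the $\Psi S_i$ and $T_l$. This gives a pre-stability condition $\sigma'$ on $\cN$ with central charge $W$ and finitely built heart. The heart is again the product of the heart of $\sigma$ and a semisimple category with finitely many simple objects. So $\Phi|_\cE$ preserves (semi)stability and phases. Every $\sigma'$-semistable object of the heart is a direct sum of objects of one phase, each of which is one of these finitely many simple objects or the image of a $\sigma$-semistable object. Since $[\Phi E]=\iota v(E)$, the support property of $\sigma$ gives that of $\sigma'$ for $\K_0(\cN)\to\K_0(X)$.

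By Lemma~\ref{lem:amalgam}(3), $\Psi$ identifies $\Db(X)/\cN$ with the quotient of $\cB$ by the $K_i$ and $S_i$. Applying $\Psi$ to the lifts in Proposition~\ref{prop:base}(3) shows that $\bar\sigma$ has a mass-Hom bound modulo $\cN$. It is numerical because $\K_0(X)=\Knum(X)$. Theorem~\ref{thm:glue} now provides $\tau$, and $\Phi|_\cE$ has properties (1)--(3).
\end{proof}

\section{The counterexample}\label{sec:counter}

\begin{theorem}\label{thm:counter}
There are an iterated projective bundle $X$, a stability condition $\tau$ on $\Db(X)$ with full support, an object $A$, and pairwise non-isomorphic $\tau$-stable objects $E_t$, $t\in\mathbb Z$, of the same phase and the same class in $\K_0(X)$, with
\[
\Hom^1(E_t,E_t)=0,\qquad\dim\Hom(A,E_t)\geq2t^2-1.
\]
In particular, $\tau$ has no mass-Hom bound, and the $E_t$ do not lie in a bounded family.
\end{theorem}

The input for Theorem~\ref{thm:universal} comes from Li's idea \cite{Li26} of tilting along a strictly nef class of square zero. Mumford's surface has no full exceptional collection, so we use one of Nagata's instead.

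Let $Y$ be the blow-up of $\PP^2$ at $16$ very general points, with line class $\ell$ and exceptional curves $e_1,\dots,e_{16}$. The category $\Db(Y)$ is exceptional by the blow-up formula. Put $H=4\ell-\sum e_i$, so that
\[
H^2=0,\qquad H\cdot e_i=1,\qquad K_Y\cdot H=4.
\]
By Nagata's theorem \cite{Nag59}, a plane curve of degree $\delta$ with multiplicities $m_i$ at these points satisfies $4\delta>\sum m_i$. Hence $H\cdot C>0$ for every curve $C\subset Y$.

As $H$ is nef and nonzero, torsion-free sheaves have HN filtrations for the slope $H\cdot c_1/\rk$, and the semistable ones satisfy $2\rk\cdot\ch_2\leq c_1^2$ \cite[Corollary~2.27 and Theorem~5.1]{GKP16}. Let $\cA_H$ be the tilt of $\operatorname{Coh}(Y)$ at slope zero. It consists of the complexes $E$ with cohomology in degrees $-1$ and $0$ such that $\cH^{-1}(E)$ is torsion-free with all HN slopes $\leq0$, and $\cH^0(E)$ modulo torsion has all HN slopes $>0$. Put
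\[
Z=\rk-\ch_2+\sqrt{-1}\,H\cdot c_1,\qquad\Lambda=Z(\K_0(Y))\subset\tfrac12\mathbb Z+\sqrt{-1}\,\mathbb Z.
\]

\begin{lemma}\label{lem:surface}
The pair $\sigma=(Z,\cA_H)$ defines a stability condition for the class map $Z\colon\K_0(Y)\to\Lambda$. The line bundles
\[
L_t=\cO_Y\bigl(e_1+t(e_2-e_3)+t^2H\bigr),\qquad t\in\mathbb Z,
\]
are $\sigma$-stable objects of $\cA_H$, with $Z(L_t)=\frac32+\sqrt{-1}$ and $h^1(L_t)\geq2t^2-1$.
\end{lemma}

\begin{proof}
The first assertion is proved as in \cite[\S2]{Li26}; we recall the argument. By construction $\Im Z\geq0$ on $\cA_H$. Suppose that $E\neq0$ and $\Im Z(E)=0$. Then $\cH^0(E)$ has finite length, because $H$ is positive on curves. The sheaf $F=\cH^{-1}(E)$ is zero or semistable of slope zero. The Hodge index theorem gives $c_1(F)^2\leq0$, so $\ch_2(F)\leq0$. Therefore
\[
Z(E)\leq-\operatorname{length}\cH^0(E)-\rk F<0,
\]
and $Z$ is a stability function.

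Consider a chain of epimorphisms $M_j\to M_{j+1}$ in $\cA_H$, with kernels $B_j$. For large $j$, both $\Im Z(M_j)$ and $\cH^0(M_j)$ are constant. The map $\cH^{-1}(M_j)\to\cH^{-1}(M_{j+1})$ then has the torsion-free kernel $\cH^{-1}(B_j)$ and the finite-length cokernel $\cH^0(B_j)$. Once the ranks are constant, the $\cH^{-1}(M_j)$ form an increasing chain in their common double dual. So $B_j=0$ for large $j$, and $\cA_H$ is noetherian. Since $\Lambda$ is discrete in $\mathbb C$, HN filtrations exist and the support property is automatic.

We compute $H\cdot L_t=1$, $L_t^2=-1$ and $K_Y\cdot L_t=4t^2-1$. So $L_t\in\cA_H$ has the stated central charge, and $\chi(L_t)=1-2t^2$ by Riemann--Roch. By the description above, objects of $\cA_H$ with $\Im Z=0$ have no nonzero maps to a line bundle. Every proper nonzero subobject of $L_t$ therefore has $\Im Z=1$, and the quotient has phase $1$. Hence $L_t$ is stable.
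\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Apply Theorem~\ref{thm:universal} to $\Db(Y)$ and $\sigma$, with $r=2$. Put $E_t=\Phi L_t$ and $A=\Phi\cO_Y[-1]$. The $E_t$ are $\tau$-stable of the same phase, and they have the same class $\iota(\frac32+\sqrt{-1})$. By Theorem~\ref{thm:universal}(3), they are pairwise non-isomorphic and $\Hom^1(E_t,E_t)=H^1(\cO_Y)=0$. Since $\cO_Y[1]\in\cA_H$, the same property gives
\[
\Hom(A,E_t)=\Hom^2(\cO_Y[1],L_t)=H^1(Y,L_t).
\]
The mass of $E_t$ does not depend on $t$, so there is no mass-Hom bound. Finally, $\dim\Hom(A,-)$ is bounded on any family parametrized by a scheme of finite type.
\end{proof}

\begin{corollary}\label{cor:birational}
There is $n_0$ with the following property. Every smooth complex projective variety $V$ of dimension at least $n_0$ has a smooth blow-up $V'$ whose space of stability conditions with full support has a connected component $\Sigma$ such that, for every $\tau'\in\Sigma$:
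\begin{enumerate}
\item $\tau'$ has no mass-Hom bound;
\item for some numerical class, the $\tau'$-semistable objects of that class in the heart do not form a bounded family.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $X$, $\tau$, $A$, $E_t$ be as in Theorem~\ref{thm:counter}, and choose an embedding $X\subsetneq\PP^{n_0-1}$. Blow up a point of $V$, and then a copy of $X$ in the exceptional divisor. By the blow-up formula, the result $V'$ has $\Db(V')=\langle\cE,\Db(V)\rangle$, where $\cE$ has a semiorthogonal decomposition into $\Db(X)$ and exceptional objects. Also $\Knum(V')=\K_0(\cE)\oplus\Knum(V)$.

Adjoining the exceptional objects to $\tau$ gives a stability condition on $\cE$ for the lattice $\K_0(\cE)$. On $\Db(V)$ choose one with full support, by \cite{LLL+} and \cite[Corollary~B]{Che26}. The first heart is finitely built and $\Db(V)$ is admissible. So Lemma~\ref{lem:hearts}(2) applies after a large even shift of the first heart. The product is a stability condition on $\Db(V')$ with full support, for which the $E_t$ have constant mass. Let $\Sigma$ be its connected component.

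For $\tau'\in\Sigma$ the masses $m_{\tau'}(E_t)$ are bounded, since Bridgeland's metric \cite[Proposition~8.1]{Bri07} is finite on $\Sigma$. This proves (1). By the support property, the $\tau'$-HN factors of the $E_t$ are bounded in number and have finitely many classes. So $\dim\Hom^*(A,-)$ is unbounded on the factors of one class, shifted into the heart. This proves (2).
\end{proof}

\begin{remark}
The dimension of $X$ in Theorem~\ref{thm:counter} is large, and we have not estimated it. Our argument does not decide whether full support implies a mass-Hom bound on surfaces, on threefolds or on $\PP^n$. Nor does it decide whether boundedness of semistable objects implies a mass-Hom bound.
\end{remark}

\end{document}
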